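\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\newtheorem*{egs*}{Examples}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\Re{\mathrm{Re}\,}
\def\tr{\mathrm{tr}\,}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\fR{\mathbf{R}}
\def\EG{\mathbf{E}^{\mathrm{Gin}}}
\def\PG{\mathbf{P}^{\mathrm{Gin}}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\row{\mathrm{row}}
\def\op{\mathrm{op}}
\newcommand{\1}{{\mathbf{1}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Hard edge universality of the spectral radius]{Hard edge universality of the spectral radius for random matrices with independent entries}
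\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an $n\times n$ complex random matrix with i.i.d.\ entries on the event that its whole spectrum lies in the unit disk, the support of the circular law. For bounded, strictly sub-Gaussian entries, which may be discrete, we show that this event has probability $\exp(-(c+o(1))\sqrt n)$ with the same constant $c=0.4775\ldots$ as in the Ginibre ensemble. We obtain the rate for every position of the wall on the scale $n^{-1/2}$. If the entries also have a radial log-superharmonic density, we deduce that the conditioned spectral radius has exponential fluctuations of order $1/n$, as it does for random normal matrices with a hard edge.
\end{abstract}

\maketitle

\section{Introduction and results}

A complex Ginibre matrix of size $n$ has on the order of $\sqrt n$ eigenvalues outside the unit disk. The outermost of them determines the spectral radius $\rho$, which has Gumbel fluctuations \cite{Rider}. This picture does not depend on the Gaussian law. For matrices with i.i.d.\ complex entries, the local statistics at the edge were shown to be universal by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES}, and the Gumbel law by Cipolloni, Erd\H{o}s and Xu \cite{CEX}.

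A different law appears when the eigenvalues are not allowed to leave the support of their limiting distribution. Seo \cite{Seo} proved that the spectral radius of a radially symmetric random normal matrix ensemble with such a hard edge has exponential fluctuations. For the quadratic potential, the hard edge ensemble is the Ginibre ensemble conditioned on $\rho\le1$, and the result reads
\begin{equation}\label{seo}
\lim_{n\to\infty}\PG\big[\,n(\rho-1)\log 4\le\xi \;\big|\; \rho\le 1\,\big]=e^{\xi},\qquad \xi\le0 .
\end{equation}
In this form the statement makes sense for any random matrix $X$. It describes the stability margin of the system $u_{k+1}=Xu_k$, given that the system is stable. The known universality theorems do not apply to it, because their errors are polynomially small, while the conditioning event has probability $e^{-c\sqrt n}$.

In this paper, we prove that both the probability of this event and the law \eqref{seo} are universal in classes of matrices with independent entries. These ensembles have no unitary invariance and no determinantal structure. The proof compares exponential moments of functions of the resolvent, with multiplicative errors.

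\subsection{Matrices with independent entries}
Let $X=n^{-1/2}(x_{ab})_{a,b=1}^n$, where the $x_{ab}$ are independent with a common law $\mu$ on $\C$ that does not depend on $n$. We write $\lambda_1,\dots,\lambda_n$ for the eigenvalues and $\rho=\rho(X)=\max_i|\lambda_i|$. The Ginibre ensemble, with law $\PG$, is the case of standard complex Gaussian entries. For these, $\E\, e^{2\Re(\bar wx)}=e^{|w|^2}$. We use two conditions on $\mu$.
\begin{enumerate}
\item[(A)] The law $\mu$ has bounded support, $\int|x|^2d\mu=1$, and for some $c_0>0$
$$\int e^{2\Re(\bar wx)}\,d\mu(x)\le \exp\big(|w|^2-c_0\min(|w|^4,1)\big),\qquad w\in\C.$$
\item[(B)] The law $\mu$ is carried by a disk $\{|x|<R_0\}$ and has there a density $e^{-V}$, where $V$ is radial and subharmonic.
\end{enumerate}
Condition (A) is a strict form of the sharp sub-Gaussian condition of Guionnet and Husson \cite{GH}. An expansion at $w=0$ shows that it forces the moments of $\mu$ of order at most three to be the Gaussian ones, and that the fourth moments are not Gaussian.

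\begin{egs*}
The uniform law on the four points $(\pm1\pm i)/\sqrt2$ satisfies (A), since its Laplace transform is a product of two hyperbolic cosines. A rotation invariant law has Laplace transform $\sum_k |w|^{2k}\,\E|x|^{2k}/k!^2$. If it is bounded and has variance one, it therefore satisfies (A) whenever $\E|x|^{2k}\le k!$ for all $k$ and $\E|x|^4<2$. This covers the uniform law on the unit circle. It also covers the densities proportional to $(\alpha+2-|x|^2)^\alpha$ on $|x|^2<\alpha+2$, for $\alpha\ge0$, and these satisfy (B) as well. The case $\alpha=0$ is the uniform law on a disk.
\end{egs*}

\subsection{Main results}
Let $\Phi$ be the standard normal distribution function, and set
$$I(s)=-\int_{2s}^\infty\log\Phi(u)\,du,\qquad \kappa(s)=-I'(s)=-2\log\Phi(2s).$$
Then $I(0)=0.4775\ldots$ and $\kappa(0)=\log4$. We place the wall at the radius
$$r=1+s/\sqrt n,\qquad s\in\R \text{ fixed}.$$

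\begin{thm}\label{thm:prob}
Assume (A). For every $s\in\R$,
$$\lim_{n\to\infty}\frac1{\sqrt n}\log\P\Big[\rho(X)\le1+\frac s{\sqrt n}\Big]=-I(s).$$
\end{thm}

Our second theorem is the hard edge law.

\begin{thm}\label{thm:exp}
Assume (A) and (B). For every $s\in\R$,
$$\lim_{n\to\infty}\P\big[\,\kappa(s)\,n\,(\rho(X)-r)\le\xi\;\big|\;\rho(X)\le r\,\big]=e^\xi$$
uniformly for $\xi\le0$. In particular, \eqref{seo} holds for $X$.
\end{thm}

\begin{rmk*}
The constant $\log4$ in \eqref{seo} was related in \cite{Seo} to the hard edge plasma function. Here it appears as the derivative of the universal rate $I$ with respect to the position of the wall.
\end{rmk*}

\subsection{Gap probabilities in the Ginibre ensemble}
We recall some standard facts; see \cite{HKPV}. The Ginibre eigenvalues form a determinantal process. Its one-point function with respect to $dA=dx\,dy/\pi$ is
\begin{equation}\label{dens}
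\fR(z)=\sum_{k=1}^n\fR_k(z)\le n\,e^{-n(|z|-1)_+^2},\qquad \fR_k(z)=\frac{n^k|z|^{2k-2}}{(k-1)!}e^{-n|z|^2}.
\end{equation}
The inequality is the Chernoff bound for a Poisson variable. By Hadamard's inequality, the correlation functions are bounded by products of one-point functions. Hence
\begin{equation}\label{lap}
\EG\exp\Big(\sum_if(\lambda_i)\Big)\le\exp\Big(\int(e^f-1)\,\fR\,dA\Big),\qquad f\ge0 .
\end{equation}
By Kostlan's theorem \cite{Kostlan}, the set $\{n|\lambda_i|^2\}$ has the law of $\{\Gamma_1,\dots,\Gamma_n\}$, where the $\Gamma_k$ are independent gamma variables of shape $k$.

\begin{lem}\label{lem:gap}
Let $s<s'\le\infty$ and $0<\tau\le\infty$. Let $\cN$ be the number of eigenvalues with $s<\sqrt n(|\lambda|-1)<s'$. Then
$$\lim_{n\to\infty}\frac{\log\EG e^{-\tau\cN}}{\sqrt n}=\int_0^\infty\log\Big(1-(1-e^{-\tau})\big(\Phi(u+2s')-\Phi(u+2s)\big)\Big)du .$$
In particular, $n^{-1/2}\log\PG[\rho\le r]\to-I(s)$.
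\end{lem}

\begin{proof}
The expectation is a product over $k$. Write $k=n-u\sqrt n$. By the central limit theorem, the logarithm of the $k$-th factor converges to the integrand. Its absolute value is at most $-\log\P[\Gamma_k\le nr^2]$. This is $O((1+u^2)^{-1})$ by Chebyshev's inequality, since $\P[\Gamma_k\le nr^2]\ge\P[\Gamma_n\le nr^2]$ is bounded away from zero. The lemma follows by dominated convergence.
\end{proof}

\subsection{Comments and related works}
\subsubsection{}
For the Ginibre ensemble, the regime of speed $\sqrt n$ was identified by Lacroix-A-Chez-Toine, Grabsch, Majumdar and Schehr \cite{LGMS}; see also \cite{FL}. It connects the Gumbel fluctuations with the large deviations of speed $n^2$. For general i.i.d.\ entries, Xu and Zeng \cite{XZ} obtained tail estimates with polynomially small errors. The closest result to ours is due to Han \cite{Han}. For sharp sub-Gaussian complex entries he found the rate, at speed $n$, of the event $\rho>t$ for fixed $t>1$. For sub-Gaussian entries with a bounded density he proved $\P[\rho\le t]\le e^{-cn^2}$ for fixed $t<1$. Theorem \ref{thm:prob} concerns the critical value $t=1$ and the window around it. We are not aware of an earlier determination of even the order of $\log\P[\rho\le1]$ for a non-Gaussian entry law.

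\subsubsection{}
We use the Lindeberg replacement method \cite{Chatterjee,TV}, but not Girko's formula or local laws. The difficulty is the following. The edge consists of $\sqrt n$ microscopic boxes, and a single entry affects each box by about $n^{-3/4}$. The triangle inequality then bounds the fourth order error in the logarithm of the probability by $n^2(\sqrt n\cdot n^{-3/4})^4=n$. This is far larger than $\sqrt n$.

Under (A) the largest error term has a sign, and this gives the upper bound (Section \ref{sec:upper}). For the lower bound the term must be shown to be small. We replace the wall by a plurisubharmonic barrier. We then show that different boxes act in almost orthogonal directions, and that the force of the barrier is spread evenly along the circle (Section \ref{sec:lower}).

Several ingredients have a history. The recursion in Section \ref{sec:gin} goes back to Chalker and Mehlig \cite{CM} and was developed by Bourgade and Dubach \cite{BD}. Decorrelation of resolvents along the edge is central in \cite{CEX}; we need it outside much rarer events. Variance inequalities and log-concavity statements for circle invariant plurisubharmonic weights are due to Berndtsson and Cordero-Erausquin \cite{Berndtsson,CE}. The argument for real functions in Lemma \ref{lem:var} is also used by Chafa\"{\i} \cite{Chafai} for the Ginibre log-gas.

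\subsubsection{}
We expect both theorems to hold for more general complex entries. Our proof uses the sign in (A) in both bounds, and it uses the complex structure, so it does not cover real matrices. We also do not obtain the analogue of the order statistics in \cite{Seo}.

\section{Comparison of exponential moments}\label{sec:comp}

We assume (A) from now on, and $n$ is always large. Let $\eps>0$ be a sufficiently small absolute constant, fix an integer $q\ge3/\eps$, and set
$$m=\lceil\sqrt n\,\rceil,\qquad M=n^{1/2+\eps},\qquad K=(\log n)^2,\qquad y=n^{1/10}.$$
Constants $c,C>0$ may depend on $\mu$, $s$, $\eps$ and other fixed parameters. We write $A\prec B$ if $A\le n^{C\eps}B$ with an \emph{absolute} constant $C$ in the exponent. An event is \emph{negligible} if its probability is at most $\exp(-n^{1/2+c})$. All such bounds will be uniform in the indices involved, so a union of $\exp(O(\sqrt n\log n))$ negligible events is negligible.

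\subsection{Replacement of the entries}
Let $\gamma$ be the standard complex Gaussian law conditioned on $|x|\le K$. We write $D^k$ for the $k$-th real derivative in $x\in\C$.

\begin{lem}\label{lem:one}
Let $\varphi$ be a real $C^4$ function on $\{|x|\le K\}$. Put $s_k=\sup|D^k\varphi|$ and $\mathsf e=s_2^2+s_3^{4/3}+s_4+n^{-10}$. Then, for every $|x_0|\le K$,
$$-K^C\big(\mathsf e+|D\varphi(x_0)|^4\big)\le\log\frac{\int e^\varphi d\mu}{\int e^\varphi d\gamma}\le K^C\mathsf e .$$
\end{lem}

\begin{proof}
We may assume $\varphi(0)=0$. Write $\varphi=\ell+\psi$, where $\ell(x)=2\Re(\bar wx)$ is the linear part. Then $|\psi|\le K^2s_2$ and $|D\psi|\le Ks_2$. Let $p=\min(|w|^4,|w|)$. Since $|w|\le|D\varphi(x_0)|+Ks_2$, we have $p\le C|D\varphi(x_0)|^4+CK^4s_2^2$. So it suffices to prove the lower bound with $p$ in place of $|D\varphi(x_0)|^4$.

Let $\Delta$ be the logarithm in the statement, and let $\Delta_0$ be the same quantity for $\ell$. For $|w|\le K/2$ we have $\log\int e^\ell d\gamma=|w|^2+O(e^{-K^2/4})$. By convexity, this logarithm is at least $(K/2-1)|w|$ for larger $|w|$. Using (A), the boundedness of $\mu$ and the matching of three moments, we obtain
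\begin{equation}\label{D0}
-CKp-n^{-10}\le\Delta_0\le-c\min(|w|^4,1)+n^{-10}.
\end{equation}
Moreover, $|\Delta-\Delta_0|\le2K^2s_2$. If $s_2\ge K^{-2}$, this is at most $2K^4s_2^2$. If $|w|\ge1/K$, it is at most $c\min(|w|^4,1)+K^8s_2^2/c$. In both cases the lemma follows from \eqref{D0}.

Now let $s_2<K^{-2}$ and $|w|<1/K$, so that $|\varphi|\le3$. For $g=e^\ell(e^\psi-1)$, the Leibniz rule and Young's inequality give
$$|D^4g|\le CK\big(|w|^2s_2+|w|s_3+\mathsf e\big).$$
The first and third moments of $\mu$ and $\gamma$ vanish. The second moments differ by $O(e^{-K^2/2})$, and $|D^2g(0)|\le1$. Hence Taylor's formula gives, for any fixed $\delta>0$,
$$\Big|\int g\,d\mu-\int g\,d\gamma\Big|\le CK^5\big(|w|^2s_2+|w|s_3+\mathsf e\big)\le\delta|w|^4+K^C\mathsf e .$$
Since $e^\varphi=e^\ell+g$, the lemma follows from \eqref{D0} when $\delta$ is small.
\end{proof}

Let $\cP$ be the set of matrices $X$ with $\max|x_{ab}|\le K$. The \emph{$(a,b)$-disk through $X\in\cP$} is obtained by letting $x_{ab}$ range over $\{|x|\le K\}$ with the other entries fixed. Let $F$ be a bounded measurable real function on $\cP$ which is $C^4$ on every such disk. Let $s_{k,ab}$ be the supremum of $|D^kF|$ on the $(a,b)$-disk through $X$, and let $D_{ab}F(X)$ be the gradient in $x_{ab}$. We set
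$$\cE(F;X)=\sum_{a,b}\big(s_{2,ab}^2+s_{3,ab}^{4/3}+s_{4,ab}\big),\qquad \cW(F;X)=\sum_{a,b}|D_{ab}F(X)|^4 .$$
For $0\le k\le n^2$, let $\P_k$ be the law of $X$ when the entries in a uniformly chosen set of $k$ positions have law $\mu$ and the others have law $\gamma$. Thus $\P_{n^2}=\P$, and $\P_0$ is $\PG$ conditioned on $\cP$. In particular $\P_0\le2\PG$.

\begin{lem}\label{lem:lind}
Let $Z_k=\E_ke^{-F}$ and $d\nu_k=Z_k^{-1}e^{-F}d\P_k$. Then
\begin{align}
\log Z_k-\log Z_0&\prec1+\sup_{\cP}\cE(F;\cdot),\label{up}\\
\log Z_0-\log Z_{k+1}&\prec1+\sup_{\cP}\cE(F;\cdot)+\max_{l\le k}\int\cW(F;\cdot)\,d\nu_l .\label{low}
\end{align}
\end{lem}

\begin{proof}
Choose uniformly a set of $l$ positions, and then one further position $(a,b)$. Sample the entries in the set from $\mu$, and the remaining entries other than $x_{ab}$ from $\gamma$. Let $F_\mu$ and $F_\gamma$ be the integrals of $e^{-F}$ over $x_{ab}$ with respect to $\mu$ and $\gamma$. Then $Z_{l+1}=\E F_\mu$ and $Z_l=\E F_\gamma$. By Jensen's inequality,
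$$\E\Big[\frac{F_\gamma}{Z_l}\log\frac{F_\mu}{F_\gamma}\Big]\le\log\frac{Z_{l+1}}{Z_l}\le\E\Big[\frac{F_\mu}{Z_{l+1}}\log\frac{F_\mu}{F_\gamma}\Big].$$
On the right, the weighted law makes $(a,b)$ uniform among the $l+1$ positions of type $\mu$, given these positions and the matrix. By Lemma \ref{lem:one}, the right side is at most $K^C(1+\sup\cE)/(l+1)$.

On the left, the matrix has law $\nu_l$ and $(a,b)$ is uniform among the $n^2-l$ positions of type $\gamma$. By Lemma \ref{lem:one} with $x_0=x_{ab}$, the left side is at least $-K^C(1+\sup\cE+\int\cW\,d\nu_l)/(n^2-l)$. Summing over $l$ costs a factor $O(\log n)$.
\end{proof}

\subsection{Slow functions}
We now describe the functions $F$ to which Lemma \ref{lem:lind} will be applied.

\begin{def*}
A function $h:\cP\to(0,\infty]$ is \emph{$\beta$-slow at $X$} if there are $t_{ab}\ge0$ with $\sum t_{ab}^4\le\beta$ such that, on each $(a,b)$-disk through $X$, the function $h$ is finite and $C^4$ and
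$$|D^k\log h|\le t_{ab}^k,\qquad 1\le k\le4 .$$
\end{def*}

We shall always have $\beta\le n^{-1/4}$. Then $h$ varies by a factor $1+o(1)$ on these disks. Up to a constant factor in $\beta$, the condition is therefore equivalent to $|D^kh|\le h(X)t_{ab}^k$. The following rules hold.

\smallskip
(S1) \emph{Sums and averages of $\beta$-slow functions are $C\beta$-slow.} For $h=\int h_\alpha\,d\alpha$, put $t_{ab}^4=h(X)^{-1}\int h_\alpha(X)t_{\alpha,ab}^4\,d\alpha$ and use H\"older's inequality.

\smallskip
(S2) \emph{If $h$ is $\beta$-slow and $t\mapsto\log g(e^t)$ has bounded derivatives of orders $1$ to $4$, then $g(h)$ is $C\beta$-slow.} This is the chain rule. It covers powers and constant multiples.

\smallskip
(S3) \emph{Let $F=\sum_\alpha\psi_\alpha(h_\alpha)$. Suppose that $\psi_\alpha$ is constant on $[L_\alpha,\infty]$, and that $h_\alpha$ is $\beta$-slow wherever $h_\alpha\le2L_\alpha$. Suppose that the first four derivatives of $t\mapsto\psi_\alpha(e^t)$ are bounded by $\theta_\alpha$, and that $\Theta=\sum\theta_\alpha\ge1$. Then on all of $\cP$}
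$$\cE(F;\cdot)\le C\Theta^2\beta,\qquad\cW(F;\cdot)\le C\Theta^4\beta .$$
Indeed, if $h_\alpha(X)>2L_\alpha$, then $h_\alpha\ge L_\alpha$ on every disk through $X$. Otherwise slowness at another point of that disk would give $h_\alpha(X)\le(1+o(1))L_\alpha$. So these terms are constant on the disks. The other terms give $|D^kF|\le C\sum_\alpha\theta_\alpha t_{\alpha,ab}^k$, and H\"older's inequality proves (S3).

\subsection{Norms of the resolvent}
We write $\|A\|_p$ for the entrywise $\ell^p$ norm of a matrix or vector. Thus $\|A\|_2$ is the Hilbert--Schmidt norm. We also put $\|A\|_\row=(\sum_a\|e_a^TA\|_2^4)^{1/4}$. For $n\times n$ matrices, the Cauchy--Schwarz inequality gives $\|A\|_\row\le\min(\|A\|_2,n^{1/4}\|A\|_4)$ and
\begin{equation}\label{norms}
\|A\|_2\le\sqrt n\|A\|_4,\qquad\|AB\|_4\le\|A\|_\row\|B^T\|_\row\le\sqrt n\|A\|_4\|B\|_4 .
\end{equation}
Define
$$G_z=(X-z)^{-1},\qquad N(z)=\|G_z\|_4,\qquad S(z)=1+n^{-3/2}\|G_z\|_2^2,$$
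with $N=S=\infty$ on the spectrum. Near the unit circle, the typical orders are $n^{1/4}$ for $N$ and $1$ for $S$.

\begin{lem}\label{lem:sup}
Let $1\le L\le n$, and consider a closed curve of length between $1/n$ and $10$. If the mean of $N^q$ over the curve is at most $L^q$, then $N\le n^\eps L$ on the curve. The same holds with $\|G_z\|_2$ in place of $N(z)$.
\end{lem}

\begin{proof}
By \eqref{norms} and the identity $G_z=G_w+(z-w)G_zG_w$, the functions $1/N(z)$ and $1/\|G_z\|_2$ are $\sqrt n$-Lipschitz. If $N>n^\eps L$ at one point of the curve, then $N\ge n^\eps L/2$ on an arc of length $n^{-2}$. Since $\eps q\ge3$, the mean of $N^q$ then exceeds $L^q$.
\end{proof}

We use the following consequence of the Leibniz rule. Let $p$ be a real homogeneous polynomial of degree $l$ on a normed space, whose polarization is bounded by the product of the norms. If $\|D^kU\|\le\sigma t^k$ on a disk for $1\le k\le4$, then
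\begin{equation}\label{poly}
|D^kp(U)|\le C(\|U\|+\sigma)^l\,t^k,\qquad 1\le k\le 4.
\end{equation}

\begin{lem}\label{lem:slow}
Let $X\in\cP$ and $N(z)\le n^{1/4+10\eps}$. There are $t_{ab}(z)\ge0$ with $\sum t_{ab}(z)^4\prec1/n$ such that, on the $(a,b)$-disk through $X$,
\begin{equation}\label{DG}
\|D^kG_z\|_4\le CN(z)\,t_{ab}(z)^k,\qquad1\le k\le4 .
\end{equation}
The functions $N(z)$ and $S(z)$ are $\beta$-slow at $X$ with $\beta\prec1/n$.
\end{lem}

\begin{proof}
Write $G=G_z$. Adding $\delta$ to $x_{ab}$ changes $G$ by
$$-\frac{n^{-1/2}\delta}{1+n^{-1/2}\delta\, G_{ba}}\;Ge_ae_b^TG .$$
The denominator is $1+o(1)$ for $|\delta|\le2K$. Hence \eqref{DG} holds with
$$t_{ab}(z)=n^{-1/2}\big(|G_{ba}|+\|Ge_a\|_4\|e_b^TG\|_4/N(z)\big),$$
and $\sum t_{ab}(z)^4\le16N(z)^4/n^2$. By \eqref{norms} we also have $\|D^kG\|_2\prec n^{3/4}t_{ab}(z)^k$. It remains to apply \eqref{poly} to $\|G\|_4^4$ and to $\|G\|_2^2$.
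\end{proof}

For matrices $U,V$ with $n$ rows, put $\tn U=\|UU^*\|_4^{1/2}$. For any matrix $B$ of compatible size,
\begin{equation}\label{KR}
\|UBV^*\|_4\le\|B\|_\op\,\tn U\,\tn V .
\end{equation}
To see this, let $\hat U$ be the matrix whose rows are the tensor squares of the rows of $U$. The entrywise square of $UBV^*$ is $\hat U(B\otimes B)\hat V^*$, and the Schatten $4$-norm of $\hat U$ is $\tn U^2$. So \eqref{KR} is H\"older's inequality for Schatten norms. It implies that $\tn\cdot$ is a norm.

A family $z_1,\dots,z_m$ is called \emph{admissible} if $|z_j-e^{2\pi ij/m}|\le C_0/\sqrt n$ for all $j$, where $C_0$ is a fixed large constant. For such a family we define
\begin{equation}\label{defY}
U=n^{-3/4}\,[\,G_{z_1},\dots,G_{z_m}\,],\qquad Y=Y(X)=n\,\tn U^8 .
\end{equation}
The quantity $Y$ measures the extent to which the resolvents at different points are aligned.

\begin{lem}\label{lem:slowY}
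If $X\in\cP$ and $\max_jN(z_j)\le n^{1/4+10\eps}$, then $y+Y$ is $\beta$-slow at $X$ with $\beta\prec(ny)^{-1/2}=n^{-11/20}$.
\end{lem}

\begin{proof}
Let $T_{ab}^4=\sum_jt_{ab}(z_j)^4$, so that $\sum T_{ab}^4\prec n^{-1/2}$. By \eqref{norms} and \eqref{DG},
$$\tn{D^kU}^2\le Cn^{-1}\sum_j\|D^kG_{z_j}\|_4^2\prec n^{-1/2}\sum_jt_{ab}(z_j)^{2k}.$$
Thus $\tn{DU}\prec n^{-1/8}T_{ab}$, and $\tn{D^kU}\prec n^{-1/4}T_{ab}^k$ for $k\ge2$. Since $y^3\le n$, in all cases
$$\tn{D^kU}\prec(y/n)^{1/8}\,(y^{-1/8}T_{ab})^k .$$
By \eqref{KR}, the bound \eqref{poly} applies to the polynomial $\|UU^*\|_4^4$ and the norm $\tn\cdot$. Taking $\sigma=(y/n)^{1/8}$ proves the lemma.
\end{proof}

\section{The resolvent of the Ginibre ensemble}\label{sec:gin}

In this section $X$ has law $\PG$.

\subsection{The Schur recursion}
Order the eigenvalues by increasing modulus. Then $X$ is unitarily conjugate to $\mathrm{diag}(\lambda_i)+T$, where $T$ is strictly lower triangular. The entries of $T$ below the diagonal are independent complex Gaussians of variance $1/n$, independent of the eigenvalues \cite[Chapter 6]{HKPV}. Let $g_i(z)$ be the $i$-th row of the resolvent in this basis. Then
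$$(\lambda_i-z)g_i=e_i^T-\sum_{l<i}T_{il}g_l,$$
and the two terms on the right are orthogonal. Put
$$\delta(\lambda,z)=\sqrt n|\lambda-z|,\qquad a=\delta^{-2},\qquad b=\frac a{1+a}=\frac1{1+\delta^2},$$
and $A^{(i)}(z)=n^{-3/2}(n+\sum_{l\le i}\|g_l(z)\|_2^2)$. We obtain $A^{(0)}=n^{-1/2}$ and
\begin{equation}\label{rec}
\frac{A^{(i)}}{A^{(i-1)}}=1+aQ_i=(1+a)\big(1+b(Q_i-1)\big),
\end{equation}
where $a$ and $b$ are evaluated at $(\lambda_i,z)$ and
$$Q_i(z)=\frac{n+n\|\sum_{l<i}T_{il}g_l\|_2^2}{n+\sum_{l<i}\|g_l\|_2^2}.$$

Let $\cF_i$ be generated by the eigenvalues and the first $i$ rows of $T$. Given $\cF_{i-1}$, the variable $Q_i(z)$ is a convex combination of the constant $1$ and of standard exponential variables. So any convex combination of the $Q_i(z_j)$ is dominated by a standard exponential variable in the convex order. In particular, if the $\beta_j\ge0$ are $\cF_{i-1}$-measurable and $\sum\beta_j\le1/2$, then
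\begin{equation}\label{mgf}
\E\Big[\exp\Big(\sum_j\beta_j(Q_i(z_j)-1)\Big)\,\Big|\,\cF_{i-1}\Big]\le\exp\Big(\Big(\sum_j\beta_j\Big)^2\Big).
\end{equation}

The \emph{depth} of $\lambda$ is $d(\lambda)=\max(1,\sqrt n(1-|\lambda|))$. For $1\le d\le\sqrt n$, let $A_d(z)=A^{(i)}(z)$, where $i$ is the number of eigenvalues of depth at least $d$. Thus $A_1=S-1+n^{-1/2}$.

For an admissible family, write $\delta_j=\delta(\lambda,z_j)$, and similarly $a_j$ and $b_j$. Let $j(\lambda)$ be the index closest to $\lambda$ in angle. Distances between indices are taken modulo $m$. Then $1+\delta_j\ge c(d(\lambda)+|j-j(\lambda)|)$. Together with \eqref{dens}, this gives
\begin{gather}
\sum_jb_j\le\frac C{d(\lambda)},\qquad\sum_j\frac1{1+\delta_j}\le C\log n,\label{sums}\\
\int_{d\le d(\lambda)<2d}b_j\,\fR\,dA\le C,\qquad\int_{d\le d(\lambda)<2d}\frac{\fR\,dA}{1+\delta_j}\le Cd\log n .\label{ints}
\end{gather}
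We also need one integral with its exact leading coefficient:
\begin{equation}\label{intlog}
\int_{d(\lambda)\ge d}\log(1+a_j)\,\fR\,dA\le\log\frac{\sqrt n}d+C .
\end{equation}
By \eqref{dens}, the regions $|\lambda|>1$ and $\delta_j\le1$ contribute $O(1)$. In the remaining region $\max(1,cd-1)\le\delta_j\le3\sqrt n$. In polar coordinates about $z_j$ we have $\fR\,dA\le\delta_j\,d\delta_j\,d\theta/\pi$, and the unit disk occupies an angle at most $\pi+C/\delta_j$. This proves \eqref{intlog}.

\begin{lem}\label{lem:schur}
There is $c_1>0$ such that, for every admissible family, every $J\subset\{1,\dots,m\}$ and $1\le d\le\sqrt n$,
$$\EG\prod_{j\in J}\big(d\,A_d(z_j)\big)^{c_1d}\le e^{Cd|J|}.$$
\end{lem}

\begin{proof}
Let $\sigma=c_1d$ and $B=\sum_{j\in J}b_j$. For small $c_1$, \eqref{sums} gives $\sigma B\le1/2$ on $\{d(\lambda)\ge d\}$. We use \eqref{rec} with $1+t\le e^t$, and integrate out the rows of $T$ by \eqref{mgf}. This gives
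$$\EG\prod_{j\in J}A_d(z_j)^\sigma\le n^{-\sigma|J|/2}\,\EG e^{\sum f(\lambda_i)},$$
where
$$f=\Big(\sigma\sum_{j\in J}\log(1+a_j)+\sigma^2B^2\Big)\1_{d(\lambda)\ge d}.$$
Summing \eqref{sums} and \eqref{ints} over dyadic depths, we get $\int_{d(\lambda)\ge d}\sigma^2B^2\,\fR\,dA\le Cd|J|$.

Where $\delta_j\ge1$ for all $j\in J$, we have $f\le C\sigma B\le C$, and so $e^f-1-f\le C\sigma^2B^2$. The remaining region meets $\{d(\lambda)\ge d\}$ only if $d\le C$. At any point, boundedly many $\delta_j$ are less than $1$. So for small $c_1$ we have $e^f\le C\sum_{j\in J}\delta_j^{-1}\1_{\delta_j<1}$ in this region, and it contributes at most $C|J|$. By \eqref{intlog},
$$\int(e^f-1)\,\fR\,dA\le\sigma|J|\log(\sqrt n/d)+Cd|J| .$$
The lemma follows from \eqref{lap}.
\end{proof}

\begin{lem}\label{lem:wall}
Let $r'=1+s'/\sqrt n$ with $s'<s$ fixed. For $|z|=r$,
$$\EG[S(z)^q\mid\rho\le r']\le C .$$
\end{lem}

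\begin{proof}
The conditioning does not affect $T$. By the convex order,
$$\E[(1+b(Q_i-1))^q\mid\cF_{i-1}]\le1+Cb^2 .$$
Hence, given the eigenvalues, the mean of $A_1(z)^q$ is at most $n^{-q/2}e^{\sum f(\lambda_i)}$, where $f=q\log(1+a)+Cb^2$. On $|\lambda|\le r'$ the function $a$ is bounded. There we have $e^f-1\le q\log(1+a)+Cb^2$, and also $e^f-1\le Cb$.

The conditioned eigenvalues are determinantal, so \eqref{lap} holds with their one-point function. This is $\sum_k\fR_k/\pi_k$ on $|\lambda|\le r'$, where $\pi_k=\P[\Gamma_k\le nr'^2]\ge c$. It exceeds $\fR$ by a radial function of total mass at most $C\sum(1-\pi_k)\le C\sqrt n$. The mean of $b$ over any circle centered at $0$ is $O(n^{-1/2})$, so this excess contributes $O(1)$ to the exponent in \eqref{lap}. By \eqref{intlog}, that exponent is at most $q\log\sqrt n+C$. Since $S\le1+A_1$, the lemma follows.
\end{proof}

\subsection{Entrywise bounds}
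Unitary invariance turns Hilbert--Schmidt bounds into $\ell^4$ bounds.

\begin{lem}\label{lem:haar}
Let $A$ be a fixed $n\times n$ matrix and let $W$ be Haar distributed on the unitary group. Outside a negligible event,
$$\|WAW^*\|_4\le n^{2\eps}\big(n^{-3/4}|\tr A|+n^{-1/2}\|A\|_2\big).$$
\end{lem}

\begin{proof}
The unitary group with the Hilbert--Schmidt metric satisfies a logarithmic Sobolev inequality with constant $C/n$ \cite[Chapter 5]{Meckes}. By \cite{AS}, it follows that
$$\|f-\E f\|_{L^p}\le C\sqrt{p/n}\;\|\nabla f\|_{L^p}$$
for Lipschitz $f$ and $p\ge2$. Take $p=M$. Let $A'=WAW^*$, $f=\|A'\|_4$ and $f_1=\|A'\|_\row+\|A'^T\|_\row$. The derivative of $A'$ in a direction $Z$ is $ZA'-A'Z$. So \eqref{norms} gives $|\nabla f|\le f_1$, and $|\nabla f_1|\le4\|A\|_2$.

The moments of a uniform unit vector give $\E f_1\le Cn^{-1/4}\|A\|_2$. They also show that each entry of $A'-(\tr A/n)\mathrm{Id}$ has $L^4$ norm at most $C\|A\|_2/n$. Thus $\E f\le n^{-3/4}|\tr A|+Cn^{-1/2}\|A\|_2$. Applying the moment inequality to $f_1$ and then to $f$, we obtain
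$$\|f\|_{L^p}\le n^{-3/4}|\tr A|+Cn^{-1/2+\eps}\|A\|_2 .$$
Markov's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:iso}
Outside a negligible event, $N(z)\le n^{1/4+3\eps}S(z)^{1/2}$ for all $|z|\le2$ with $S(z)\le n$.
\end{lem}

\begin{proof}
Fix $z$. By \eqref{lap}, we have $\sum_i(1+\delta(\lambda_i,z))^{-1}\le n^{1/2+\eps/2}$ outside a negligible event. The eigenvalues with $\delta\ge1$ then contribute at most $2n^{1+\eps/2}$ to $|\tr G_z|$. There are at most $2n^{1/2+\eps/2}$ other eigenvalues. Since $\sum|\lambda_i-z|^{-2}\le\|G_z\|_2^2$, they contribute at most $2n^{1/4+\eps/4}\|G_z\|_2$. So $|\tr G_z|\le4n^{1+\eps/2}S(z)^{1/2}$.

By unitary invariance and Lemma \ref{lem:haar}, $N(z)\le5n^{1/4+5\eps/2}S(z)^{1/2}$ outside a negligible event. We take a union bound over a grid of mesh $n^{-3}$, and extend to all $z$ by the Lipschitz property in the proof of Lemma \ref{lem:sup}.
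\end{proof}

\subsection{Decorrelation along the edge}

\begin{lem}\label{lem:gram}
For every admissible family, the event
$$\big\{\max_jN(z_j)\le n^{1/4+10\eps},\ Y>y\big\}$$
is negligible under $\PG$.
\end{lem}

\begin{proof}
Let $P=UU^*$ and $L=n^{21\eps}$. On the event in question $A_1(z_j)\le L$ for all $j$, and hence $\tr P\prec\sqrt n$. We claim that, outside a negligible event, these bounds on $A_1(z_j)$ imply
\begin{equation}\label{claim}
\|P\|_2^2\prec\sqrt n .
\end{equation}
Unitary conjugation of $X$ conjugates $P$. So \eqref{claim} and Lemma \ref{lem:haar} give $\|P\|_4\prec n^{-1/4}$ outside a negligible event. This means $Y\prec1$, which proves the lemma.

Put $p_{ij}=n^{-3/4}\|g_i(z_j)\|_2$ and $w_{ij}=1+\delta(\lambda_i,z_j)$. Then $\sum_ip_{ij}^2\le L$ and $w_{ij}+w_{ik}\ge c(1+|j-k|)$. Computing in the Schur basis and using the Cauchy--Schwarz inequality, we find
\begin{align*}
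\|P\|_2^2=\|U^*U\|_2^2&\le\sum_{j,k}\Big(\sum_ip_{ij}p_{ik}\Big)^2\\
&\le\sum_{j,k}\frac C{1+|j-k|}\Big(\sum_iw_{ij}^{1/2}p_{ij}p_{ik}\Big)^2\prec\sum_{i,j}w_{ij}p_{ij}^2 .
\end{align*}
The terms with $w_{ij}\le2$ add up to at most $2mL$. By \eqref{rec}, each other term is at most $4\alpha_{ij}Q_i(z_j)$, where
$$\alpha_{ij}=\min\big(A^{(i-1)}(z_j),L\big)/w_{ij}.$$
These weights are $\cF_{i-1}$-measurable, and $\sum_j\alpha_{ij}\le L':=CL\log n$ by \eqref{sums}. By \eqref{mgf}, the mean of $\exp(\sum_{i,j}\alpha_{ij}(Q_i(z_j)-2)/(2L'))$ is at most one. So outside a negligible event,
$$\sum_{i,j}\alpha_{ij}Q_i(z_j)\le2\sum_{i,j}\alpha_{ij}+2L'M .$$

It remains to show that $\sum\alpha_{ij}\prec\sqrt n$. Grouping the eigenvalues by dyadic depth $d$, we have
$$\sum_{i,j}\alpha_{ij}\le\sum_d\sum_j\min(A_d(z_j),L)\,K_{j,d},\qquad K_{j,d}=\sum_{i:\,d\le d(\lambda_i)<2d}\frac1{w_{ij}} .$$
Apply \eqref{lap} to $(C\log n)^{-1}\sum_{j\in J}(1+\delta_j)^{-1}\1_{d\le d(\lambda)<2d}$, which is at most $1$ by \eqref{sums}. By \eqref{ints} and a union bound, outside a negligible event
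\begin{equation}\label{count}
\sum_{j\in J}K_{j,d}\le C(d|J|+M)\log n\qquad\text{for all $J$ and $d$}.
\end{equation}
Let $J_d=\{j:dA_d(z_j)>n^\eps\}$. By Lemma \ref{lem:schur}, the probability that $|J_d|\ge M/d$ is at most $2^m(Cn^{-c_1\eps})^M$. So we may assume $|J_d|<M/d$. Using \eqref{count} for all indices and for $J_d$, we get
$$\sum_j\min(A_d(z_j),L)K_{j,d}\le C\frac{n^\eps}d(dm+M)\log n+CLM\log n\prec\sqrt n .$$
There are $O(\log n)$ values of $d$, and \eqref{claim} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:prob}: the upper bound}\label{sec:upper}

Fix $s'>s$ and let $r'=1+s'/\sqrt n$. We cut the annulus $r<|z|<r'$ into the boxes
$$B_j=\{z: r<|z|<r',\ 2\pi(j-1)/m<\arg z<2\pi j/m\},\qquad1\le j\le m .$$
A box is \emph{occupied} if it contains an eigenvalue, and \emph{bad} if $\sup_{\pa B_j}S>n^\eps$. Let $m_0=m/\sqrt{\log n}$. We call an event \emph{rare} if its probability is $O(e^{-C\sqrt n})$ for every $C$.

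\begin{lem}\label{lem:bad}
Under $\PG$, it is rare that more than $m_0$ boxes are bad.
\end{lem}

\begin{proof}
Let $D_j$ be the disk of radius $C_0/\sqrt n$ about $e^{2\pi ij/m}$, with $C_0$ so large that $D_j$ contains the $n^{-1/2}$-neighborhood of $B_j$. Let $\eps'=c_1\eps/4$, and let $O_j$ be the $n^{-1/2-\eps'}$-neighborhood of $\pa B_j$.

The union of the $O_j$ has $\fR\,dA$-mass at most $Cmn^{-\eps'}$. Apply \eqref{lap} to $\eps'\log n$ times its indicator. Each point lies in boundedly many $O_j$. So the probability that at least $m_0/2$ of them contain an eigenvalue is at most $\exp(Cm-cm_0\log n)$.

Suppose that $B_j$ is bad and that $O_j$ contains no eigenvalue. Then $\log A_1$, and hence $A_1^{c_1}$, is subharmonic in $O_j$. By the sub-mean value inequality, the mean of $A_1^{c_1}$ over $D_j$ is at least $cn^{c_1\eps-2\eps'}=cn^{2\eps'}$. By Lemma \ref{lem:schur} with $d=1$ and Fubini's theorem, the product of these means over any fixed set $J$ has expectation at most $e^{C|J|}$. So the probability that there are at least $m_0/2$ such boxes is at most $2^m(Cn^{-2\eps'})^{m_0/2}$. Both events are rare.
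\end{proof}

\begin{proof}[Proof of the upper bound]
If $B_j$ is occupied, let $h_j$ be the mean of $(N/n^{1/4+4\eps})^q$ over $\pa B_j$. Otherwise let $h_j=\infty$. Choose a smooth $\psi:(0,\infty]\to[0,1]$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty]$, and put
$$F=\log n\sum_{j=1}^m\psi(h_j).$$
Then $F=0$ when $\rho\le r$.

Suppose that $X\in\cP$ and $h_j(X)\le4$. By Lemma \ref{lem:sup}, Lemma \ref{lem:slow} applies at every point of $\pa B_j$. In particular, no eigenvalue meets $\pa B_j$ on any disk through $X$, so $B_j$ stays occupied on these disks. By (S1) and (S2), $h_j$ is $\beta$-slow at $X$ with $\beta\prec1/n$. Hence (S3) gives $\cE(F;\cdot)\prec1$, and \eqref{up} yields
\begin{equation}\label{cert}
\P[\rho\le r]\le\E\, e^{-F}\le e^{o(\sqrt n)}\,\EG e^{-F}.
\end{equation}

Outside the negligible event of Lemma \ref{lem:iso}, every occupied box that is not bad has $h_j\le1$. Let $\mathcal O$ be the number of occupied boxes. By Lemma \ref{lem:bad},
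$$\EG e^{-F}\le\PG[\mathcal O\le2m_0]+n^{-m_0}+\PG[\text{a rare event}].$$
Let $\cN$ be the number of eigenvalues in the annulus, and fix $\eta>0$. If $\mathcal O\le2m_0$ and $\cN>\eta m$, then almost surely some union of at most $2m_0$ boxes contains more than $\eta m$ eigenvalues. By \eqref{lap}, this has probability at most $2^m\exp(-t\eta m+Ce^tm_0)$ for every $t>0$, so it is rare. Finally,
$$\PG[\cN\le\eta m]\le e^{\tau\eta m}\,\EG e^{-\tau\cN}.$$
We insert these bounds into \eqref{cert} and apply Lemma \ref{lem:gap}. Letting $\eta\to0$, and then $\tau\to\infty$ and $s'\to\infty$, we obtain $\limsup n^{-1/2}\log\P[\rho\le r]\le-I(s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:prob}: the lower bound}\label{sec:lower}

\subsection{A barrier}
Let $\Omega=\{X:\rho(X)<r\}$. The function $\log\rho$ is plurisubharmonic, as the decreasing limit of $2^{-k}\log\|X^{2^k}\|_\op$. So $\Omega$ is pseudoconvex. It is also balanced, that is, stable under multiplication by scalars of modulus at most one.

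For $X\in\Omega$, let $h(\theta)$ be the mean of $(S/n^\eps)^q$ over the arc $\{re^{i\theta'}:|\theta'-\theta|\le\pi/m\}$. It is smooth in $X$, and $\log h(\theta)$ is plurisubharmonic, since $\log S(z)$ is. We write $\langle\cdot\rangle$ for the mean over $\theta\in[0,2\pi)$, and define
$$H_1=m\langle h(\theta)\rangle,\qquad H_2=\big\langle(N(re^{i\theta})/n^{1/4+5\eps})^q\big\rangle,\qquad H=H_1+H_2 .$$
These are set to $\infty$ outside $\Omega$. Note that $H_1=\sum_{j=1}^mh(\theta+2\pi j/m)$ for every $\theta$.

Let $Z_*=\EG e^{-H_1}$. For $s'<s$, Lemma \ref{lem:wall} shows that the mean of $H_1$ given $\rho\le1+s'/\sqrt n$ is at most $Cmn^{-\eps q}\le1$. By Jensen's inequality and Lemma \ref{lem:gap}, and letting $s'\uparrow s$,
\begin{equation}\label{Zstar}
\liminf_{n\to\infty}n^{-1/2}\log Z_*\ge-I(s).
\end{equation}

To measure the contribution of large values of $h$, fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
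$$\chi(h)=h\,\eta(h/n^\eps)^2,\qquad v=m\langle\chi(h(\theta))\rangle,\qquad g_\tau(h)=h-\tau\chi(h).$$
Then $h\chi'(h)^2\le C\chi(h)$. Fix $\tau_0\in(0,1/2)$, independent of $n$, so small that for $0\le\tau\le\tau_0$ the first two derivatives of $t\mapsto g_\tau(e^t)$ are at least $e^t/2$. For such $\tau$, let $\varpi_\tau$ be the probability measure on $\Omega$ with density proportional to $e^{-\phi_\tau}$, where
$$\phi_\tau=\sum_{a,b}|x_{ab}|^2+H_1-\tau v=\sum_{a,b}|x_{ab}|^2+m\langle g_\tau(h(\theta))\rangle .$$
The weight $\phi_\tau$ is invariant under $X\mapsto e^{i\alpha}X$. Let $\cL$ denote the Levi form in the variables $x_{ab}$. Since $\log h(\theta)$ is plurisubharmonic, for all $\zeta\in\C^{n^2}$ and all $\theta$ we have
\begin{equation}\label{levi}
\cL\phi_\tau(\zeta)\ge|\zeta|^2+\frac m2\Big\langle\frac{|\pa h(\zeta)|^2}h\Big\rangle,\qquad\cL\phi_0(\zeta)\ge\frac{|\pa h(\theta)(\zeta)|^2}{h(\theta)} .
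\end{equation}

\begin{lem}\label{lem:var}
Let $f\in L^2(\varpi_\tau)$ be real and smooth. Suppose that $\Gamma$ is a function on $\Omega$ with $|\pa f(\zeta)|^2\le\Gamma\,\cL\phi_\tau(\zeta)$ for all $\zeta$. Then $\mathrm{Var}_{\varpi_\tau}f\le2\int\Gamma\,d\varpi_\tau$.
\end{lem}

\begin{proof}
Assume that $f$ has mean zero. Let $\Pi$ be the orthogonal projection of $L^2(\varpi_\tau)$ onto the holomorphic functions. On a pseudoconvex domain with a smooth strictly plurisubharmonic weight, H\"ormander's theorem \cite{Hormander}, \cite[Th\'eor\`eme 4.1]{Demailly} bounds $\|f-\Pi f\|^2$ by the integral of $|\bar\pa f|^2$, measured in the metric dual to the Levi form of the weight. Thus $\|f-\Pi f\|^2\le\int\Gamma\,d\varpi_\tau$.

Decompose $f=\sum_kf_k$ into Fourier modes for the action $X\mapsto e^{i\alpha}X$. Since $f$ is real, $\|f_k\|=\|f_{-k}\|$. A holomorphic function on the balanced domain $\Omega$ has only modes $k\ge0$, and its zero mode is constant. Hence $\|\Pi f\|^2\le\sum_{k>0}\|f_k\|^2\le\|f\|^2/2$, and so $\|f\|^2\le2\|f-\Pi f\|^2$.
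\end{proof}

\begin{lem}\label{lem:even}
We have $\int e^{\tau_0v}d\varpi_0\le C$. Moreover, with $\varpi_0$-probability tending to one, $X\in\cP$, $H_1\le M-1$ and $H_2\le1$.
\end{lem}

\begin{proof}
By Jensen's inequality and \eqref{Zstar}, $\int H_1d\varpi_0\le-\log Z_*\le Cm$. By rotation invariance, $\int h\,d\varpi_0\le C$ for $h=h(\theta)$. All moments of $h$ are finite, since $h\le H_1$. Lemma \ref{lem:var} and the second inequality in \eqref{levi} give
$$\int h^{2p}d\varpi_0\le\Big(\int h^pd\varpi_0\Big)^2+2p^2\int h^{2p-1}d\varpi_0 .$$
By H\"older's inequality and induction over $p=1,2,4,\dots$, every moment of $h$ is bounded uniformly in $n$. Since $\chi(h)\le h\1_{h>n^\eps}$, it follows that $\int v\,d\varpi_0\le1$.

By the Cauchy--Schwarz inequality and the first inequality in \eqref{levi},
$$|\pa v(\zeta)|^2\le2m\langle h\chi'(h)^2\rangle\,\cL\phi_\tau(\zeta)\le Cv\,\cL\phi_\tau(\zeta).$$
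Therefore
$$\frac d{d\tau}\int v\,d\varpi_\tau=\mathrm{Var}_{\varpi_\tau}v\le C\int v\,d\varpi_\tau .$$
Hence $\int v\,d\varpi_\tau\le C$ for $\tau\le\tau_0$. This integral is the derivative of $\log\int e^{\tau v}d\varpi_0$, so the first assertion follows.

Since $\cL\phi_0(\zeta)\ge|\zeta|^2$, Lemma \ref{lem:var} also shows that $\varpi_0$ satisfies the Euclidean Poincar\'e inequality with constant $1/2$. The entries $x_{ab}$ have mean zero, so they have uniformly exponential tails. Thus $\varpi_0(\cP^c)\le Cn^2e^{-cK}\to0$. Next, $\varpi_0[H_1>M-1]\le e^{1-M}/Z_*\to0$.

Finally, if $H_1\le M$, then $S\le n^{4\eps}$ on $|z|=r$ by Lemma \ref{lem:sup}. So $H_2\le1$ outside the negligible event of Lemma \ref{lem:iso}. As $\varpi_0\le\PG/Z_*$, the $\varpi_0$-probability of that event tends to zero.
\end{proof}

\subsection{The gradient of the barrier}
On $\Omega$, let
$$u=v+H_2,\qquad H'=H-\tau_0u=m\langle g_{\tau_0}(h)\rangle+(1-\tau_0)H_2\ge H/2,$$
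and set $H'=\infty$ outside $\Omega$. If $X\in\cP$ and $H\le12M$, Lemma \ref{lem:sup} applied to $H_2$ gives
\begin{equation}\label{supN}
N(z)\le n^{1/4+7\eps},\qquad|z|=r .
\end{equation}
By Lemma \ref{lem:slow}, no eigenvalue meets the circle $|z|=r$ on the disks through $X$, so these disks lie in $\Omega$. By (S1) and (S2), the functions $h(\theta)$, $H_2$, $H$ and $H'$ are $\beta$-slow at such $X$, with $\beta\prec1/n$.

\begin{lem}\label{lem:grad}
For each $k$, outside an event negligible under $\P_k$, the bound $H\le M$ implies
$$\cW(H;X)\prec y+u^4/n .$$
\end{lem}

\begin{proof}
We first transfer Lemma \ref{lem:gram} to $\P_k$. Fix an admissible family. Let $\psi$ be the cutoff of Section \ref{sec:upper}, and put
$$\tilde h=\sum_{j=1}^m\Big(\frac{N(z_j)}{n^{1/4+8\eps}}\Big)^q+\frac{10y}{y+Y},\qquad F=M(1-\psi(\tilde h)),$$
with $\tilde h=\infty$ if some $z_j$ is an eigenvalue. By Lemmas \ref{lem:slow} and \ref{lem:slowY}, $\tilde h$ is $\beta$-slow with $\beta\prec n^{-11/20}$ wherever $\tilde h\le4$. So (S3) gives $\cE(F;\cdot)\prec n^{9/20}$, and \eqref{up} yields
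$$\P_k[\tilde h\le1]\le\E_ke^{-F}\le e^{o(\sqrt n)}\big(e^{-M}+\PG[\tilde h\le2]\big).$$
The last event is negligible by Lemma \ref{lem:gram}. Now \eqref{supN} and $Y>20y$ imply $\tilde h\le1$ when the $z_j$ lie on $|z|=r$.

Take a union bound over the $\exp(O(m\log n))$ admissible families in a grid of mesh $n^{-10}$ on this circle. Under \eqref{supN}, rounding a family to the grid changes $\tn U$ by $O(n^{-5})$. The law $\P_k$ is invariant under transposition. So outside a negligible event, $H\le M$ implies
\begin{equation}\label{allY}
Y(X)+Y(X^T)\le Cy\quad\text{for every admissible family on }|z|=r .
\end{equation}

We now estimate the $\ell^4$ norm of the gradient of $H=m\langle h(\theta)\rangle+H_2$. If $h(\theta)\ge2n^\eps$, then $\chi(h(\theta))=h(\theta)$. By slowness and the triangle inequality, these $\theta$ and $H_2$ together contribute $\prec n^{-1/4}u$.

For the other $\theta$ we use the identity
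$$\frac{\pa S(z)}{\pa x_{ab}}=-n^{-2}(G_zG_z^*G_z)_{ba}.$$
It shows that $\pa h(\theta)/\pa x_{ab}$ is $-qn^{-2}h(\theta)$ times a weighted mean of $(G_zG_z^*G_z)_{ba}/S(z)$ over the arc, with weights that do not depend on $(a,b)$. Write $\theta=\theta_0+2\pi j/m$ with $0\le\theta_0<2\pi/m$. The contribution of these $\theta$ to the transposed gradient is then a convex combination of matrices
$$\sum_{j=1}^mc_j\,G_{z_j}G_{z_j}^*G_{z_j},\qquad|c_j|\prec n^{-2},$$
with admissible families on $|z|=r$. Such a matrix equals $UBV^*$, where $U$ is as in \eqref{defY} and
$$V=n^{-3/4}[\,G_{z_1}^*,\dots,G_{z_m}^*\,],\qquad B=n^{3/2}\,\mathrm{diag}(c_jG_{z_j}^*).$$
We have $n\tn V^8=Y(X^T)$. Also $\|B\|_\op\prec n^{1/4}$ by \eqref{norms} and \eqref{supN}. By \eqref{KR} and \eqref{allY},
$$\|UBV^*\|_4^4\prec n\,\tn U^4\tn V^4\le Cy .$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound]
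Let $\psi_0$ be smooth and nondecreasing, with $\psi_0(t)=t$ on $[0,1]$ and $\psi_0=2$ on $[3,\infty]$. Put
$$F=M\psi_0(H/M),\quad F'=M\psi_0(H'/M),\quad Z_k=\E_ke^{-F},\quad Z_k'=\E_ke^{-F'}.$$
By (S3), $\cE(F;\cdot)+\cE(F';\cdot)\prec1$ and $\cW(F;\cdot)\le n^2$ on $\cP$. Lemma \ref{lem:even} and \eqref{Zstar} give
$$Z_0\ge\EG\big[e^{-H}\1_{\cP}\1_{H\le M}\big]\ge Z_*/4,\qquad Z_0'\le2\big(\EG e^{-H'}+e^{-M}\big)\le CZ_* .$$
Let $\Lambda=n^{1/5}$. By \eqref{up}, $Z_k'\le e^\Lambda Z_*$ for all $k$. We prove by induction that
\begin{equation}\label{ind}
Z_k\ge e^{-\Lambda}Z_*,\qquad0\le k\le n^2 .
\end{equation}

This holds for $k=0$. Suppose that it holds for all $l\le k$, and let $\nu_l$ be the tilted measures of Lemma \ref{lem:lind} for $F$. On $\{H\le M\}$ we have $F=H$ and $F'=F-\tau_0u$. Hence
$$\nu_l[H\le M,\ u>t]\le e^{-\tau_0t}Z_l'/Z_l\le e^{2\Lambda-\tau_0t},$$
and so $\int_{H\le M}u^4d\nu_l\le C\Lambda^4\le n$.

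By \eqref{Zstar} and \eqref{ind}, $Z_l\ge e^{-C\sqrt n}$. So the event $\{H>M\}$ and the exceptional event of Lemma \ref{lem:grad} are negligible under $\nu_l$. It follows that $\int\cW(F;\cdot)\,d\nu_l\prec y$. By \eqref{low},
$$\log Z_0-\log Z_{k+1}\prec y=n^{1/10},$$
with constants independent of $k$. This proves \eqref{ind} for $k+1$.

Outside $\Omega$ we have $F=2M$. Therefore
$$\P[\rho<r]\ge Z_{n^2}-e^{-2M}\ge e^{-\Lambda}Z_*-e^{-2M}.$$
By \eqref{Zstar}, $\liminf n^{-1/2}\log\P[\rho\le r]\ge-I(s)$. This completes the proof of Theorem \ref{thm:prob}.
\end{proof}

\section{The exponential law}

Theorem \ref{thm:prob} determines $\log\P[\rho\le r]$ up to $o(\sqrt n)$, whereas Theorem \ref{thm:exp} concerns increments of order one. The two are linked by concavity.

\begin{lem}\label{lem:conc}
Under (B), the function $t\mapsto\log\P[\rho(X)\le e^t]$ is concave on $\R$ for every $n$.
\end{lem}

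\begin{proof}
We use the following theorem of Berndtsson \cite[Theorem 1.1]{Berndtsson}. Let $D\subset\C_\zeta\times\C^N_x$ be a pseudoconvex domain and let $\phi$ be plurisubharmonic on $D$. Let $K_\zeta$ be the Bergman kernel of the fiber $D_\zeta$ with weight $e^{-\phi(\zeta,\cdot)}$. Then $\log K_\zeta(x,x)$ is plurisubharmonic on $D$, or identically $-\infty$.

Take $\phi=\sum V(x_{ab})$ and
$$D=\{(\zeta,x):\max|x_{ab}|<R_0,\ \log\rho(X)<\Re\zeta\}.$$
This domain is pseudoconvex because $\log\rho$ is plurisubharmonic. Its fibers are balanced, and $\phi$ is invariant under $x\mapsto e^{i\alpha}x$. Averaging over this action shows that $\int|f|^2e^{-\phi}\ge|f(0)|^2\int e^{-\phi}$ for holomorphic $f$ on $D_\zeta$, with equality for constants. Hence
$$K_\zeta(0,0)^{-1}=\int_{D_\zeta}e^{-\phi}=\P[\rho(X)<e^{\Re\zeta}].$$
A subharmonic function that depends only on $\Re\zeta$ is convex. Finally, the level sets of $\rho$ at positive values have measure zero, since $\rho$ is homogeneous.
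\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $I_n(t)=-n^{-1/2}\log\P[\rho\le e^{t/\sqrt n}]$. These functions are convex by Lemma \ref{lem:conc}. They converge pointwise to $I$, by Theorem \ref{thm:prob}, monotonicity and the continuity of $I$. Since $I$ is differentiable, it follows that
$$\frac{I_n(t_n')-I_n(t_n)}{t_n'-t_n}\to I'(s)=-\kappa(s)$$
whenever $t_n\ne t_n'$ both tend to $s$. Fix $\xi<0$, and take
$$t_n=\sqrt n\log r,\qquad t_n'=\sqrt n\log\Big(r+\frac\xi{\kappa(s)n}\Big).$$
Then $\sqrt n(t_n'-t_n)\to\xi/\kappa(s)$. Therefore
$$\log\P\big[\kappa(s)n(\rho-r)\le\xi\mid\rho\le r\big]=-\sqrt n\big(I_n(t_n')-I_n(t_n)\big)\to\xi .$$
The convergence of the distribution functions is uniform because the limit is continuous.
\end{proof}

\end{document}
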